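# Local limit theorems and Berry–Esseen bounds for subgraph counts in sparse graphon models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee, Chatterjee, Chakraborty and Bhattacharya proved that the number of copies of a fixed graph $H$ in a sparse $W$-random graph is asymptotically normal above the containment threshold. We prove a Berry–Esseen bound in the same generality. For connected $H$ we also prove a local limit theorem, under an explicit gap condition whose exponent is sharp. The condition holds throughout the sparse range for all strongly balanced graphs. The local theorem is new even for $G(n,p)$, where the sparse case was known for cliques. Finally, we disprove the Gilmer–Kopparty conjecture that a local theorem holds for every connected graph above its threshold.

## 1. Introduction

Let $W:[0,1]^2\to[0,1]$ be a graphon and let $U=(U_1,\dots,U_n)$ be independent uniform labels. In $G(n,\rho,W)$ the edges $ij$ appear independently given $U$, with probabilities $\rho W(U_i,U_j)$.

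Fix a graph $H$ with $v$ vertices, $k\ge1$ edges and homomorphism density $t(H,W)>0$. Let $X$ be the number of copies of $H$, with mean $\mu$ and variance $\sigma^2$. We assume that $H$ has no isolated vertices, since these only multiply $X$ by a deterministic factor. The graphon is *$H$-regular* if
$$\sum_{a\in V(H)}\mathbb E\Big[\prod_{ij\in E(H)}W(U_i,U_j)\ \Big|\ U_a=x\Big]$$
is almost everywhere constant in $x$.

For a subgraph $J\subseteq H$ with $v_J$ vertices and $e_J$ edges, put
$$\Psi_J=n^{v_J}\rho^{e_J},\qquad \Psi_J^*=\min_{J\subseteq J'\subseteq H}\Psi_{J'},\qquad \Phi=\min_{e_J\ge1}\Psi_J .$$
Write $m(H)=\max_J e_J/v_J$ and $m_1(H)=\max_{v_J\ge2}e_J/(v_J-1)$. The graph $H$ is *strongly balanced* if it attains the second maximum.

**Throughout, $\rho=\rho_n\le 1/2$ and $\Phi\to\infty$.** The second condition is equivalent to $\rho\gg n^{-1/m(H)}$, that is, to being above the containment threshold.

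### Previous results

*Central limit theorems.* Extending Bickel, Chen and Levina [4], the paper [5] proves that $(X-\mu)/\sigma$ converges in law to a standard normal variable $N$ whenever $\rho\to0$. It gives no rate for this convergence.

For strongly balanced $H$ and nondegenerate $W$, Liu and Privault [9] obtain Kolmogorov rates $n^{-1/(4v+2)}$ when $n\rho^{m_1(H)}\to\infty$ and $\Psi_H^{-1/(4v+2)}$ when $n\rho^{m_1(H)}\to0$. Better rates are known for dense graphons [17], under stronger density assumptions [16], and for constant $W$, where the rate is $O(\Phi^{-1/2})$ [11, 7].

*Local limit theorems.* The local central limit theorem (LCLT) is the statement that
$$\mathrm{err}:=\sup_{j\in\mathbb Z}\Big|\sigma\,\mathbb P(X=j)-\frac1{\sqrt{2\pi}}e^{-(j-\mu)^2/(2\sigma^2)}\Big|\longrightarrow0 .$$
The conjecture of Gilmer and Kopparty [8], as formulated in [1, 6], asserts the LCLT in $G(n,p)$ for every connected $H$ when $p\gg n^{-1/m(H)}$ and $n^2(1-p)\to\infty$.

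Following [8, 3], Sah and Sawhney [13] proved it for constant $p$. Sparse triangles were settled by Röllin and Ross [12] and Araújo and Mattos [1]. Recently Cohen Antonir, Hoshen and Zhukovskii [6] proved it for cliques and all $p\le1/2$ above the threshold. All these local results concern constant $W$.

### New results

**Theorem 1.** For every $H$ and $W$ as above,
$$\sup_y\Big|\mathbb P\Big(\frac{X-\mu}{\sigma}\le y\Big)-\mathbb P(N\le y)\Big|=\begin{cases}O(\Phi^{-1/2}+\rho^{3/2})&\text{if $W$ is $H$-regular},\\ O(\Phi^{-1/2}+n^{-1/2})&\text{otherwise}.\end{cases}$$

For the local theorem, consider the set of scales
$$\mathcal S=\{\Psi_F^*:F\subseteq H\text{ connected},\ e_F\ge1\}.$$
Its least element is $\Phi$. If $H$ is connected, its greatest element is $\Psi_H$. Let $D$ be the largest ratio of two consecutive elements of $\mathcal S$, with $D=1$ if $|\mathcal S|=1$.

**Theorem 2.** Let $H$ be connected, and suppose that for some fixed $\varepsilon>0$,
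$$D\le\Phi^{1-\varepsilon}.\tag{Gap}$$
Then
$$\mathrm{err}=\begin{cases}O(\Phi^{-1/2})&\text{if $W$ is constant},\\ O(\Phi^{-1/2}+\rho^{3/2})&\text{if $W$ is $H$-regular},\\ O(\Phi^{-1/2}+\rho^{1/2})&\text{for every }W.\end{cases}$$
In particular, under (Gap) the LCLT holds for every $W$ when $\rho\to0$, and in $G(n,p)$ for $p\le1/2$.

**Corollary 3.** For connected $H$, condition (Gap) holds in each of the following cases.

1. $H$ is strongly balanced. This includes trees, cycles, cliques and complete bipartite graphs.
2. $\rho\ge n^{-1/m_1(H)}$.
3. $\Phi\ge(n\rho)^{1+c}$ for a fixed $c>0$. This always holds for unicyclic $H$.

For cliques in $G(n,p)$, the error $O(\Phi^{-1/2})$ also improves the bounds of [6], which are larger by logarithmic factors or by powers of $n$.

Some condition like (Gap) is needed. Let $H_1$ be $K_4$ with a pendant edge. To obtain $H_2$, subdivide one edge of the 3-cube and join the new vertex by an edge to a disjoint $K_4$. The graph $H_2$ has 13 vertices and 20 edges, and it is strictly balanced: every proper subgraph has a smaller ratio $e_J/v_J$. The containment thresholds of $H_1$ and $H_2$ are $n^{-2/3}$ and $n^{-13/20}$.

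**Theorem 4.** In $G(n,p)$ we have $\sigma\max_j\mathbb P(X=j)\to\infty$, so the LCLT fails,

- for $H_1$ when $n^{-2/3}\ll p\ll n^{-3/5}$;
- for $H_2$ when $n^{-5/8}\ll p\ll n^{-3/5}$.

For every fixed $\varepsilon>0$, the LCLT holds for both graphs when $n^{-3/5+\varepsilon}\le p\le1/2$. It also holds for $H_2$ when $n^{-13/20}\ll p\le n^{-5/8-\varepsilon}$.

Thus the Gilmer–Kopparty conjecture is false, even for strictly balanced graphs, and the validity of the LCLT is not monotone in $p$. Taking $H_1$ and $p=n^{-3/5}/\log n$ shows that (Gap) cannot be weakened to $D\le\Phi^{1+o(1)}$. We do not claim that (Gap) is necessary for each individual $H$.

**Method.** The main task is to bound the characteristic function of $X$ at large frequencies. From Berkowitz [3] and [13] we take decoupling and the Taylor expansion of a small remainder. A two-round exposure of the edges also appears in [6].

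The additional ingredients are a reverse Poincaré inequality modulo one (Lemma 7) and an induction along a chain of connected subgraphs. Together they show that suitable derivatives of $\theta X$ are often far from the integers, using only counts of single copies and pairs of copies.

## 2. Preliminaries

Put $L=\min(n,\Phi)$. Since $\Phi\le n^2\rho$, we have $L\le\Phi\le L^2$. A quantity is *negligible* if it is $O(L^{-q})$ for every fixed $q$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. By Markov's inequality, such an event still holds w.o.p. after conditioning on part of the randomness, except on a negligible set of conditions.

The letters $c,C$ denote positive constants independent of $n$, and $n$ is always large. Subgraphs may have isolated vertices. A subgraph is *non-null* if it has a vertex.

**Lemma 5.**

(a) $\Psi_A^*$ is nondecreasing in $A$, and $\Psi_A^*\ge L$ for non-null $A$.

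(b) If a connected $R\subseteq H$ is the union of $l\ge2$ non-null subgraphs $A_j$, then $\prod_j\Psi^*_{A_j}\ge L\Psi_R^*$.

(c) If $A$ is non-null and has no isolated vertices, then $\Psi_A^*\in\mathcal S$ or $\Psi_A^*\ge\Phi^2$.

(d) If $H$ is connected, then $D\le\max(1,n\rho)$.

*Proof.* Part (a) is immediate.

The identity $\Psi_J\Psi_{J'}=\Psi_{J\cup J'}\Psi_{J\cap J'}$ gives $\Psi_A^*\Psi_B^*\ge\Psi^*_{A\cup B}$, with an extra factor $L$ on the right if $A$ and $B$ share a vertex. In (b), connectivity forces $A_1$ to share a vertex with $A_2\cup\dots\cup A_l$, and the claim follows.

For (c), let $J\supseteq A$ attain $\Psi_A^*$. Every component of $J$ contains an edge of $A$, since deleting any other component would decrease $\Psi_J$. If $J$ is connected, then $\Psi_A^*=\Psi_J^*\in\mathcal S$. Otherwise $\Psi_J\ge\Phi^2$. The same argument shows that $J$ is connected when $A$ is.

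For (d), take $y\in\mathcal S$ with $y<\Psi_H$. Let $J$ be connected with $\Psi_J\le y$ and with as many edges as possible. Add an edge of $H$ touching $J$ to obtain $J'$. By maximality, $y<\Psi_{J'}^*\le\Psi_{J'}\le\max(1,n\rho)\,y$. ∎

*Proof of Corollary 3.* Case 3 follows from Lemma 5(d). For unicyclic $H$ we have $n\rho\to\infty$ and $e_J\le v_J$, so $\Phi\ge(n\rho)^2$.

Write $m_1=m_1(H)$. Every non-null $J$ satisfies $\Psi_J\ge n(n\rho^{m_1})^{v_J-1}$. In case 2 this gives $\Phi\ge n^2\rho^{m_1}\ge n$. If $\rho\le n^{-1/(2m_1)}$, then $D\le\Phi^{1-1/(2m_1)}$. Otherwise $\Phi\ge n^{3/2}$, and $D\le n\le\Phi^{2/3}$.

In case 1 we may therefore assume $n\rho^{m_1}\le1$. Then $\Psi_J\ge n(n\rho^{m_1})^{v-1}=\Psi_H$, so $D=1$. ∎

**Counting overlaps.** Let $K\subseteq K_n$ have boundedly many vertices. The *overlap* with $K$ of an injection $\phi:V(H)\to[n]$ is the subgraph of $H$ formed by the vertices and edges that are mapped into $K$. Counting the choices of the remaining vertices gives
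$$\sum_{\phi\text{ with overlap }J}\rho^{|E(\phi(H))\setminus E(K)|}=O(\Psi_H/\Psi_J).\tag{1}$$
The same holds with a subgraph of $H$ in place of $H$.

**The variance.** As in [5], separate the two sources of randomness by setting
$$\Delta=\mathbb E[X\mid U]-\mu,\qquad \sigma_1^2=\mathbb E\operatorname{Var}(X\mid U),\qquad \sigma_2^2=\operatorname{Var}\Delta,\qquad V_U=\operatorname{Var}(X\mid U)/\sigma_1^2 .$$
Then $\sigma^2=\sigma_1^2+\sigma_2^2$.

**Lemma 6.** We have $\sigma_1\asymp\Psi_H/\sqrt\Phi$, $V_U=O(1)$, $\operatorname{Var}V_U=O(1/n)$ and $\mathbb P(V_U<1/2)\le e^{-cn}$.

If $W$ is $H$-regular, then $\|\Delta\|_4=O(\Psi_H/n)$. Otherwise $\sigma_2\asymp\Psi_H/\sqrt n$, and $\Delta/\sigma_2$ is within Kolmogorov distance $O(n^{-1/2})$ of $N$.

*Proof.* Condition on $U$. Edge-disjoint copies are independent. For two copies sharing an edge, the covariance lies between $P/2$ and $P$, where $P$ is the probability that both are present. By (1), $\operatorname{Var}(X\mid U)=O(\Psi_H^2/\Phi)$ uniformly in $U$.

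A subgraph $J$ attaining $\Phi$ is induced. By Cauchy–Schwarz and $W\le1$, two copies of $H$ glued along $J$ form a graph of density at least $t(H,W)^2$. There are $\asymp n^{2v-v_J}$ such pairs in $K_n$, which gives the lower bound on $\sigma_1$.

By symmetry, the pairs containing a given vertex account for an $O(1/n)$ fraction of the upper bound. Changing one label therefore changes $V_U$ by $O(1/n)$, and the bounded differences inequality applies.

Finally, $\Delta$ is a factor $\asymp\Psi_H$ times a centred $U$-statistic with a fixed bounded kernel. Its first Hoeffding projection vanishes exactly when $W$ is $H$-regular. The Hoeffding term of order $j$ has fourth moment $O(n^{-2j})$, because every index in a nonzero term of the expansion is repeated. This proves the regular case. The other case is the classical variance formula together with the $O(n^{-1/2})$ Berry–Esseen theorem for nondegenerate $U$-statistics with a fixed bounded kernel [15]. ∎

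## 3. Polynomials modulo one

In this section, polynomials are real multilinear polynomials in finitely many independent fair bits $x_i\in\{0,1\}$. We write
$$x_S=\prod_{i\in S}x_i,\qquad \partial_if=f|_{x_i=1}-f|_{x_i=0},\qquad \mathbf e(u)=\exp(2\pi\sqrt{-1}\,u).$$
The symbol $\|u\|$, without a subscript, is the distance from $u$ to $\mathbb Z$.

For $\deg g\le k$ and $q\ge2$, we use the standard hypercontractive and influence bounds [10]:
$$\|g\|_q\le(q-1)^{k/2}\|g\|_2,\qquad \sum_i\mathbb E(\partial_ig)^2\le4k\|g\|_2^2.\tag{2}$$

Given disjoint blocks $E_1,\dots,E_r$ of coordinates, let $x'$ be an independent resampling of their bits. The *decoupling* of $f$ is
$$\tilde f=\sum_{I\subseteq[r]}(-1)^{|I|}f(x^I),$$
where $x^I$ uses $x'$ on the blocks indexed by $I$ and $x$ elsewhere. A monomial $x_S$ becomes
$$x_{S\setminus\bigcup_jE_j}\prod_{j=1}^r\big(x_{S\cap E_j}-x'_{S\cap E_j}\big),\tag{3}$$
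which vanishes if $S$ misses a block. For any fixed values of the bits outside the blocks, $r$ applications of Cauchy–Schwarz give
$$|\mathbb E\,\mathbf e(f)|^{2^r}\le\mathbb E\,\mathbf e(\tilde f).\tag{4}$$

**Lemma 7 (reverse Poincaré inequality modulo one).** There is $c_0=c_0(k)\in(0,1]$ such that, whenever $\deg f\le k$ and $0<\tau\le1$,
$$\mathbb E\min(\tau^2,\|f\|^2)\ge c_0\min\Big(\tau^2,\sum_i\mathbb E\|\partial_if\|^2\Big).$$

*Proof.* We first prove a lifting statement by induction on $k$.

> There are $\zeta_k\in(0,1)$ and $C_k$ with the following property. If $0<\tau\le\zeta_k$ and $\mathbb P(\|f\|>\tau)\le\zeta_k$, then $f\equiv g\pmod1$ pointwise, for some $g$ with $\deg g\le k$ and $\|g\|_2\le C_k\tau$.

The case $k=0$ is trivial. For $k\ge1$, reduce the coefficients $a_S$ of $f$ modulo one, so that $|a_S|\le1/2$.

For disjoint blocks $E_1,\dots,E_k$, we have $\tilde f=\sum a_S\prod_{i\in S}(x_i-x_i')$, summed over the transversals $S$ of the blocks. Call the corresponding sum $\sum a_S^2=2^k\mathbb E\tilde f^2$ the *mass* of the blocks. Since $\tilde f$ is a signed sum of $2^k$ variables distributed as $f$,
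$$\mathbb P(\|\tilde f\|>2^k\tau)\le2^k\zeta_k.\tag{5}$$
For singleton blocks, $|\tilde f|=|a_S|$ with probability $2^{-k}$. Hence $|a_S|\le2^k\tau$ for all $|S|=k$, provided $\zeta_k<4^{-k}$.

Suppose that some blocks have mass greater than $w:=8^{k+1}\tau^2$. Repeatedly split one block in two and keep the heavier part. A single transversal has mass below $w$, so at some point the mass lies in $(w/2,w]$.

For these blocks, (2) and the Paley–Zygmund inequality give $\mathbb P(|\tilde f|>2^k\tau)\ge9^{-k}/4$. Also $\mathbb P(|\tilde f|>1/2)\le4w$. This contradicts (5) if $\zeta_k$ is small enough, so all masses are at most $w$. Averaging over random partitions of the coordinates into $k$ blocks gives $\sum_{|S|=k}a_S^2\le k^kw$.

Thus $g_k=\sum_{|S|=k}a_S\prod_{i\in S}(x_i-\frac12)$ satisfies $\|g_k\|_2=O_k(\tau)$, and $\deg(f-g_k)\le k-1$. Choose $K$ large in terms of $k$, and then $\zeta_k$ small. Chebyshev's inequality gives $\mathbb P(\|f-g_k\|>K\tau)\le\zeta_{k-1}$, and $K\tau\le\zeta_{k-1}$. The induction hypothesis applied to $f-g_k$ proves the lifting statement.

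Now let $u=\mathbb E\min(\tau^2,\|f\|^2)$. The lemma is clear if $u=0$ or $u\ge\zeta_k^3\tau^2$. Otherwise, Markov's inequality shows that the lifting statement applies with $\sqrt{u/\zeta_k}$ in place of $\tau$. By (2), $\sum_i\mathbb E\|\partial_if\|^2\le4k\|g\|_2^2=O_k(u)$. ∎

**Lemma 8.** Let $f=\sum_mf_m+\mathcal R$, where all the polynomials have degree at most $k$, the $f_m$ depend on disjoint groups of bits, and $\|\mathcal R\|_2\le1$. Put
$$T=\sum_m\mathbb E\min\Big(1,\sum_i\|\partial_if_m\|^2\Big).$$
Then $|\mathbb E\,\mathbf e(f)|\le C_{k,q}\big(e^{-c_0T}+\|\mathcal R\|_2^q\big)$ for every integer $q\ge2$.

*Proof.* We may assume that the groups partition the bits. Let $p_m=1-|\mathbb E\,\mathbf e(f_m)|^2$. With $x'$ an independent copy of $x$,
$$p_m=\mathbb E\big[1-\cos2\pi(f_m(x)-f_m(x'))\big]\ge8\,\mathbb E\|f_m(x)-f_m(x')\|^2 .$$
Lemma 7, applied with $x'$ fixed and $\tau=1$, gives $\sum_m p_m\ge8c_0T$.

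Consider the Hoeffding decomposition of $\prod_m\mathbf e(f_m)$ with respect to the groups. The component indexed by a set $I$ of groups has squared norm $\prod_{m\in I}p_m\prod_{m\notin I}(1-p_m)$. The components with $|I|\le kq$ therefore have total squared norm at most
$$2^{kq}\prod_m(1-p_m/2)\le2^{kq}e^{-4c_0T}.$$
For $j<q$, the polynomial $\mathcal R^j$ has only such components. Expand $\mathbf e(\mathcal R)$ to order $q-1$. Bound each term by Cauchy–Schwarz and (2), and the remainder by $C\,\mathbb E|\mathcal R|^q\le C'\|\mathcal R\|_2^q$. ∎

## 4. Decay of the characteristic function

### 4.1. A host graph

Generate $G(n,\rho,W)$ in two rounds. First sample $\Gamma\sim G(n,2\rho,W)$. Then retain each edge $e$ of $\Gamma$ if an independent fair bit $x_e$ equals 1.

Let $\Omega$ be the set of embeddings (injective homomorphisms) of $H$ into $\Gamma$. Let $d(S)$ be the number of copies of $H$ in $\Gamma$ that contain $S$. For non-null $A\subseteq H$, an *$A$-fibre* of a set of embeddings is a nonempty class consisting of all its members with a given restriction to $V(A)$.

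**Lemma 9.** W.o.p. the graph $\Gamma$ is *good*, meaning that:

- $|\Omega|\asymp\Psi_H$ and $\sum_ed(e)^2=O(\Psi_H^2/\Phi)$;
- for each $A$, the set $\Omega$ has $O(\Psi_A^*)$ $A$-fibres, and their squared sizes sum to $O(\Psi_H^2/\Psi_A^*)$.

*Proof.* Let $Z$ count one of the following configurations in $\Gamma$: embeddings of a fixed non-null $J\subseteq H$; pairs in $\Omega$ whose images share an edge; or pairs in $\Omega$ that agree on $A$. Let $\Lambda$ be $\Psi_J$, $\Psi_H^2/\Phi$ or $\Psi_H^2/\Psi_A^*$, respectively.

By (1), summing over one configuration, given boundedly many earlier ones, contributes a factor $O(\Lambda)$. If it must share a vertex with an earlier one, the factor is $O(\Lambda/L)$. For a pair, we see this by summing first over a member containing the shared vertex. In particular, $\mathbb EZ=O(\Lambda)$.

In the expansion of $\mathbb E(Z-\mathbb EZ)^{2q}$, a term vanishes if one of its configurations is vertex-disjoint from all the others. Any other term is $O(\rho^l)$, where $l$ is the number of edges in the union. Its configurations can be ordered so that at least $q$ of them meet an earlier one. Hence this moment is $O_q(\Lambda^{2q}L^{-q})$, and w.o.p. $|Z-\mathbb EZ|\le\Lambda L^{-1/4}$.

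Finally, $\mathbb E|\Omega|\asymp\Psi_H$, and the number of $A$-fibres is at most the number of embeddings of any $J\supseteq A$. ∎

For good $\Gamma$ we prune $\Omega$, using a large constant $K$.

First delete every $\phi$ that has $d(\phi(e))>K\Psi_H/\Phi$ for some edge $e$, or that lies in an $A$-fibre larger than $K\Psi_H/\Psi_A^*$. Then, as long as the remaining set has an $A$-fibre smaller than $\Psi_H/(K\Psi_A^*)$ for some $A$, delete that fibre.

Each fibre is deleted at most once. By Lemma 9, only $O(\Psi_H/K)$ embeddings are lost in total. Fix $K\ge1$ so that the remaining set $\Omega'$ has $|\Omega'|\ge|\Omega|/2$, and put $c_1=1/(2K)$.

From now on, $\phi,\phi_1,\phi_2,\dots$ are independent uniform elements of $\Omega'$. By construction,
$$\text{each possible value of }\phi|_{V(A)}\text{ has probability}\asymp1/\Psi_A^*.\tag{6}$$
Summing over the $O(\Psi_H)$ copies of $H$ in $\Gamma$ gives, for bounded $l$,
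$$\mathbb E\,d\big(\phi_1(A_1)\cup\dots\cup\phi_l(A_l)\big)=O\Big(\Psi_H\Big/\prod_j\Psi^*_{A_j}\Big).\tag{7}$$
Also, the images of $\phi_1,\dots,\phi_M$ are vertex-disjoint with probability $1-O(M^2/L)$.

We need one consequence of (7). Let $R\subseteq H$ be connected, and call the graphs $\phi_m(R)$, $m\le M$, *roots*. Call a copy of $H$ *mixed* if it meets at least two roots and, for each edge $e$ of $R$, contains $\phi_m(e)$ for some $m$.

If the roots are vertex-disjoint, a mixed copy meets between 2 and $v$ of them. Its intersections with them pull back to non-null subgraphs whose union is $R$. Lemma 5(b) and (7) give
$$\mathbb E\big[\#\{\text{mixed copies}\}\,;\ \text{roots disjoint}\big]=O\big(M^v\Psi_H/(L\Psi_R^*)\big).\tag{8}$$

### 4.2. The main estimate

**Proposition 10.** Let $\theta=\theta_n$ and $s=\theta\Psi_H\ge\Phi^{11/20}$. Suppose either that $s\le c_1\Phi$, or that $H$ is connected, (Gap) holds and $\theta\le1/2$. Then $|\mathbb E\,\mathbf e(\theta X)|$ is negligible.

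Since the sequence $\theta_n$ is arbitrary, the bound is uniform over these ranges.

*Proof.* By Lemma 9, it suffices to fix an arbitrary sequence of good graphs $\Gamma$ and bound $|\mathbb E\,\mathbf e(f)|$, where
$$f(x)=\theta\sum_{H'\subseteq\Gamma,\ H'\cong H}x_{E(H')} .$$
The *weight* of a family of copies is $\theta$ times its size.

**Step 0: choosing a chain.** If the bound failed, it would fail along some subsequence and all its further subsequences. We may therefore assume that the limits
$$z=\lim\log_Ls,\qquad \alpha=\lim\log_L\Phi\in[1,2],\qquad h(A)=\lim\log_L\Psi_A^*\in[1,\infty]$$
exist for all non-null $A$. For connected $H$, (Gap) gives $\Psi_H=L^{O(1)}$, so the limits are then all finite. We may also assume that one of the following cases holds throughout.

- **Case I:** $s\le c_1\Phi$. Let $F$ be a single edge with $\Psi_F^*=\Phi$.
- **Case II:** $s>c_1\Phi$ and $z<h(H)$. Among connected $F$ with $e_F\ge1$ and $h(F)>z$, choose one minimising $h(F)$.
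- **Case III:** $s>c_1\Phi$ and $z=h(H)$. We treat this case in Step 4.

In Cases I and II put $\beta=h(F)$. Then
$$\beta-z\le1,\qquad \beta-z<\alpha,\qquad \beta<2z.\tag{9}$$
In Case I this follows from $\beta=\alpha$ and $z\ge11\alpha/20$. In Case II we have $z\ge\alpha$, and the choice of $F$ gives $\beta-z\le\limsup\log_LD$. Now (9) follows from $D\le\Phi^{1-\varepsilon}$ and $D\le\min(n,\Phi)=L$.

By Lemma 5(c) and the choice of $F$, every non-null $A$ without isolated vertices satisfies
$$h(A)>z\ \Longrightarrow\ h(A)\ge\min(\beta,2\alpha).\tag{10}$$

Order the edges $e_1,\dots,e_b$ of $F$ so that each graph $R_i$ formed by $e_1,\dots,e_i$ is connected. Set
$$P_0=1,\qquad P_i=\Psi^*_{R_i},\qquad \tau_i=\frac{s}{\sqrt{P_iP_b}} .$$
The $\tau_i$ are nonincreasing. By (9), $\tau_0\ge L^c$ and
$$P_b/(sL)\le L^{o(1)}.\tag{11}$$

In Case I put $r=b=1$. In Case II let $r$ be the least index with $\lim\log_L\tau_r<0$, which exists because $\tau_b=s/P_b$. In both cases $\tau_i\le1$ for $r\le i\le b$.

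Finally, let $M=\lfloor L^\delta\rfloor$. The constant $\delta>0$ is chosen sufficiently small in terms of $v$ and the finitely many strict inequalities between exponents above.

**Step 1: derivatives are often far from the integers.** Let $g_{i,\phi}$ be the derivative of $f$ with respect to all the edges of $\phi(R_i)$. It equals the weight of the copies that contain $\phi(R_i)$ and whose other edges are all retained. Define
$$Q_i(x)=\mathbb E_\phi\min\big(1,\|g_{i,\phi}(x)\|^2/\tau_i^2\big).$$
We prove by downward induction that
$$Q_i(x)\ge c\quad\text{w.o.p., for }r\le i\le b.\tag{12}$$

*The case $i=b$.* The fraction of $\Omega'$ whose edges are all retained has mean $2^{-k}$. The bit $x_e$ changes it by at most $\mathbb P(e\in\phi(H))=O(1/\Phi)$, and these probabilities sum to $k$. By bounded differences, the fraction is at least $2^{-k-1}$ w.o.p.

On that event, with probability at least $2^{-k-2}$ over $\phi$, at least a $2^{-k-2}$ fraction of the $F$-fibre of $\phi$ is retained. For such $\phi$ we have $g_{b,\phi}\ge c\theta\Psi_H/P_b=c\tau_b$.

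On the other hand, $g_{b,\phi}\le\theta d(\phi(F))$. In Case I this is at most $1/2$ by the pruning. In Case II it exceeds $1/2$ with probability $O(\tau_b)=o(1)$, by (7). Hence $Q_b\ge c$.

*A gradient bound.* For $1\le i<b$, let $N_i(\phi)$ be the set of edges of $\Gamma$ touching $\phi(R_i)$. Given $\phi|_{V(R_i)}$, the edge $\phi(e_{i+1})$ lies in $N_i(\phi)$. By (6), each of its values has conditional probability $O(P_i/P_{i+1})=O(\tau_{i+1}^2/\tau_i^2)$. Therefore
$$Q_{i+1}(x)\le C\,\mathbb E_\phi\min\Big(1,\ \tau_i^{-2}\sum_{e\in N_i(\phi)}\min\big(\tau_{i+1}^2,\|\partial_eg_{i,\phi}(x)\|^2\big)\Big).\tag{13}$$

*The inductive step.* Let $r\le i<b$, so we are in Case II. By (13) and the induction hypothesis, there is a constant $a>0$ such that, w.o.p.,
$$Q_i'(x):=\mathbb E_\phi\min\Big(1,\tau_i^{-2}\sum_{e\in N_i(\phi)}\|\partial_eg_{i,\phi}(x)\|^2\Big)\ge a .$$

Sample roots $\phi_m(R_i)$ for $m\le M$. Obtain $g_m$ from $g_{i,\phi_m}$ by discarding the copies that contain a vertex of another root. Apply (7) with $A_1=R_i$ and $A_2$ a single vertex. The total discarded weight, summed over $m$, has expectation
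$$O\Big(\frac{M^2s}{P_iL}\Big)=O\Big(M^2\tau_i^2\frac{P_b}{sL}\Big)=o(\tau_i),$$
by (11) and the choice of $\delta$. Call the sample *separated* if the roots are vertex-disjoint and the total discarded weight is at most $\tau_i$. This event does not involve $x$ and has probability $1-o(1)$.

Fix a separated sample and put
$$Y_m=\min\big(1,\|g_m\|^2/\tau_i^2\big),\qquad Z_m=\min\Big(1,\tau_i^{-2}\sum_{e\in N_i(\phi_m)}\|\partial_eg_m\|^2\Big).$$
Condition on the bits of the edges touching no root. Then $g_m$ depends only on edges that touch root $m$ and no other root. The pairs $(Y_m,Z_m)$ are therefore conditionally independent, and Lemma 7 gives $\mathbb EY_m\ge c_0\mathbb EZ_m$ conditionally.

Let $\gamma=c_0/4$. Since $\exp(\gamma Z_m-Y_m)\le1-Y_m/2+2\gamma Z_m$, we obtain
$$\mathbb E_x\exp\Big(\sum_m(\gamma Z_m-Y_m)\Big)\le1.\tag{14}$$

Define $Y_m^\circ,Z_m^\circ$ in the same way, with $g_{i,\phi_m}$ in place of $g_m$. One discarded copy changes the polynomial by at most $\theta$, and its gradient by at most $k\theta$ in $\ell^1$. The map $u\mapsto\min(1,u^2)$ is 2-Lipschitz. So, for separated samples,
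$$\sum_m\big(|Y_m-Y_m^\circ|+|Z_m-Z_m^\circ|\big)=O(1).$$

Let $\mathcal B=\{x:Q_i'(x)\ge a,\ Q_i(x)\le\gamma a/16\}$, and fix $x\in\mathcal B$. Over the random sample, the pairs $(Y_m^\circ,Z_m^\circ)$ are i.i.d. with means $Q_i(x)$ and $Q_i'(x)$. By the Markov and Chebyshev inequalities, with probability at least $1/2$ the sample is separated and
$$\sum_m Y_m^\circ\le\gamma aM/4,\qquad \sum_m Z_m^\circ\ge aM/2 .$$
In that event $\sum_m(\gamma Z_m-Y_m)\ge\gamma aM/4-O(1)$. Averaging (14) over the separated samples gives $\mathbb P(\mathcal B)=O(e^{-\gamma aM/4})$. This proves (12).

**Step 2: the conclusion when $r=1$.** By (6) and (12), w.o.p.
$$\sum_{e\in E(\Gamma)}\min(\tau_1^2,\|\partial_ef\|^2)\ge cP_1\tau_1^2=c\tau_0^2 .$$
Let $B$ contain each edge of $\Gamma$ independently with probability $\lambda=M/\tau_0^2\le1$. By Chernoff's bound, w.o.p. over $(B,x)$,
$$\sum_{e\in B}\min(\tau_1^2,\|\partial_ef\|^2)\ge cM.\tag{15}$$

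Call a pair of edges of $\Gamma$ *heavy* if it is the image, under a member of $\Omega$, of a graph $A$ formed by two edges of $H$ with $h(A)\le z$. By Lemma 9 there are at most $sL^{o(1)}$ heavy pairs.

Delete from $B$ both edges of every heavy pair contained in $B$, and call the result $B'$. The loss in (15) is at most $2\tau_1^2$ times the number of such pairs. By (9), this bound has expectation at most
$$\lambda^2\tau_1^2sL^{o(1)}=M^2L^{o(1)}\frac{P_b}{sP_1}\le M^2L^{\beta-z-\alpha+o(1)}=o(1).$$

For a pair $S$ that is not heavy, $d(S)$ is at most the sum of the sizes of boundedly many $A$-fibres of $\Omega$, each mapping $A$ onto $S$ and having $h(A)>z$. Lemma 9, (10) and (9) give
$$\mathbb E\sum_{S\subseteq B',\,|S|=2}\theta^2d(S)^2\le\lambda^2s^2L^{-\min(\beta,2\alpha)+o(1)}=M^2L^{2(\beta-z)-\min(\beta,2\alpha)+o(1)}\le L^{-c}.$$
After decreasing $c$, we can therefore fix $B'$ so that this sum is at most $L^{-c}$, and so that (15) holds for $B'$ w.o.p. over $x$.

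Condition on the bits outside $B'$ and expand $f$ in the variables $2x_e-1$:
$$f=a_0+\sum_{e\in B'}a_e(x_e-\tfrac12)+\mathcal R,$$
where $\mathcal R$ collects the terms of degree at least two. The coefficient indexed by $S$ lies in $[0,\theta d(S)]$. Since $d(S)^2$ counts pairs of copies containing $S$,
$$\|\mathcal R\|_2^2\le\theta^2\sum_{S\subseteq B',\,|S|\ge2}d(S)^2\le2^k\theta^2\sum_{S\subseteq B',\,|S|=2}d(S)^2\le2^kL^{-c}.$$

We have $\|\partial_ef\|^2\le2\|a_e\|^2+2(\partial_e\mathcal R)^2$. So (15) and (2) give $\sum_e\|a_e\|^2\ge cM$, except on a negligible set of conditions. Lemma 8, with singleton groups and arbitrary $q$, finishes this case.

**Step 3: the conclusion when $r\ge2$.** Here $\tau_r\le L^{-c}$ and $\tau_{r-1}\ge L^{-o(1)}$. Put $R=R_{r-1}$ and $\lambda=\min(1,\tau_{r-1}^{-2})$.

Sample roots $\phi_m(R)$ for $m\le M$. Independently for each $m$, let $B_m$ contain each edge of $N_{r-1}(\phi_m)$ independently with probability $\lambda$. Set
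$$T_m(x)=\min\Big(1,\sum_{e\in B_m}\min\big(\tau_r^2,\|\partial_eg_{r-1,\phi_m}(x)\|^2\big)\Big).$$

Independent variables $\xi_e\in[0,1]$ satisfy
$$\mathbb E\min\Big(1,\sum_e\xi_e\Big)\ge1-\prod_e(1-\mathbb E\xi_e)\ge\tfrac12\min\Big(1,\sum_e\mathbb E\xi_e\Big).$$
So, by (13), for fixed $x$ the $T_m$ are i.i.d. with mean at least $c\min(1,\tau_{r-1}^2)\,Q_r(x)$. By (12) and Chernoff's bound, w.o.p. over the sample and $x$,
$$\sum_mT_m(x)\ge\sqrt M.\tag{16}$$

Call a copy *crossing* if it is mixed and contains an edge of $\bigcup_m B_m$. Given disjoint roots, a fixed copy contains such an edge with probability at most $2k\lambda$. By (8) and (11), the expected weight of the crossing copies, on the event that the roots are disjoint, is
$$O\Big(\frac{M^v\lambda s}{LP_{r-1}}\Big)=O\Big(\frac{M^vP_b}{sL}\Big)\le M^vL^{o(1)}.$$
Fix a sample with disjoint roots and crossing weight at most $M^{v+1}$, for which (16) holds w.o.p. over $x$.

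Let $w(e)$ be the weight of the crossing copies through $e$. Delete from each $B_m$ the edges with both ends in the union of the roots, and the edges with $w(e)>\tau_r$. This removes $O(M^2+M^{v+1}/\tau_r)$ edges. The left side of (16) thus falls by $O(M^2\tau_r^2+M^{v+1}\tau_r)=o(1)$.

The sets $B_m$ are now disjoint, and so are the blocks
$$E_j=\{\phi_m(e_j):m\le M\}\quad(j<r),\qquad E_r=\bigcup_mB_m .$$
Moreover,
$$\sum_{e\in E_r}w(e)^2\le k\tau_rM^{v+1}\le L^{-c}.\tag{17}$$

Condition on the bits outside these blocks and form the decoupling $\tilde f$. By (3), only copies with an edge in every block contribute. Such a copy either is crossing, or contains one root and avoids all the others. Define $g_m$ from $g_{r-1,\phi_m}$ by discarding the copies that meet another root. Then
$$\tilde f=\sum_mf_m+\mathcal R,\qquad f_m=\big(g_m(x)-g_m(x')\big)\prod_{j<r}\big(x_{\phi_m(e_j)}-x'_{\phi_m(e_j)}\big),$$
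where $\mathcal R$ comes from the crossing copies. The polynomial $f_m$ involves only the bits of root $m$ and of $B_m$, so the $f_m$ depend on disjoint groups.

Each copy contributes at most $\theta$ in absolute value. The last factor in (3) has mean zero, so two contributions are orthogonal unless the copies share an edge of $E_r$. Hence $\|\mathcal R\|_2^2\le\sum_{e\in E_r}w(e)^2\le L^{-c}$.

The product in $f_m$ equals $\pm1$ with probability $2^{1-r}$, independently of the bits of $B_m$. For $e\in B_m$ we have $|\partial_eg_m-\partial_eg_{r-1,\phi_m}|\le w(e)$. The quantity $T$ in Lemma 8 therefore satisfies
$$T\ge2^{1-r}\Big(\tfrac12\,\mathbb E\sum_mT_m-\sum_{e\in E_r}w(e)^2\Big)\ge c\sqrt M,$$
except on a negligible set of conditions. Lemma 8 and (4) finish this case.

**Step 4: Case III.** Here $L^{-o(1)}\le\theta\le1/2$. Take $M=\lfloor L^{1/(2v)}\rfloor$ and $R=H$. By (8), there is a sample with disjoint roots and no mixed copies.

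Decouple over the $k$ blocks $\{\phi_m(e):m\le M\}$, one for each $e\in E(H)$. Only the roots themselves contribute, so
$$\tilde f=\theta\sum_m\prod_{e\in E(H)}\big(x_{\phi_m(e)}-x'_{\phi_m(e)}\big).$$
Hence $\mathbb E\,\mathbf e(\tilde f)=\big(1-2^{-k}(1-\cos2\pi\theta)\big)^M\le e^{-cM\theta^2}$, which is negligible. Inequality (4) completes the proof. ∎

## 5. Proofs of Theorems 1 and 2

Let $\chi$ be the characteristic function of $(X-\mu)/\sigma_1$. Let $\chi_0$ be that of $Y=N+\Delta/\sigma_1$, where $N$ is independent of $U$. Put
$$\eta=\Phi^{-1/2}+n^{-1/2}\min(1,\sigma_2/\sigma_1).$$

**Lemma 11.** For all real $t$,
$$|\chi(t)-\chi_0(t)|\le C(t^2+t^4)\big(\eta e^{-t^2/4}+\Phi^{-1}\big).$$

*Proof.* We use the Stein–Tikhomirov method [14, 7] with the local decomposition of [2]. First condition on $U$. For each copy $a$ of $H$ in $K_n$, let $I_a$ be its indicator, and put
$$\xi_a=(I_a-\mathbb EI_a)/\sigma_1,\qquad S=\sum_a\xi_a,\qquad \psi(t)=\mathbb Ee^{itS}.$$

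A *cluster* is a sequence of copies, with repetitions allowed, in which each copy after the first shares an edge with an earlier one. Take a cluster of length $l\le4$ whose union has $j$ edges. Consider any product of expectations of products of the $|\xi_a|$, in which each member of the cluster occurs once. It is at most $2^l\sigma_1^{-l}\rho^j$. By (1) and Lemma 6, these bounds sum over all clusters of length $l$ to
$$O\big(\sigma_1^{-l}\Psi_H(\Psi_H/\Phi)^{l-1}\big)=O(\Phi^{1-l/2}).\tag{18}$$

For a cluster $\mathcal C$, let $S_{\mathcal C}$ be the sum of the $\xi_a$ over the copies sharing an edge with $\mathcal C$. If $Z$ is determined by the edges of $\mathcal C$, then $Z$ is independent of $S-S_{\mathcal C}$. Hence
$$\mathbb E[Ze^{itS}]=\psi(t)\,\mathbb EZ+\mathbb E\big[(Z-\mathbb EZ)(1-e^{-itS_{\mathcal C}})e^{itS}\big].\tag{19}$$

Write $a\sim b$ when the copies $a,b$ share an edge. Apply (19) to $Z=\xi_a$ and to $Z=\xi_a\xi_b$. Taylor's formula, with the remainders bounded by (18) for $l=4$, gives
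$$-i\psi'(t)=it\sum_{a\sim b}\mathbb E[\xi_a\xi_be^{itS}]+\frac{t^2}2\sum_a\mathbb E[\xi_aS_{(a)}^2e^{itS}]+O(|t|^3/\Phi),$$
$$\sum_{a\sim b}\mathbb E[\xi_a\xi_be^{itS}]=V_U\psi(t)+it\sum_{a\sim b}\mathbb E\big[(\xi_a\xi_b-\mathbb E\xi_a\xi_b)S_{(a,b)}e^{itS}\big]+O(t^2/\Phi).$$

Each of the two cubic sums is a sum over clusters of length three. By (19) and (18), it equals $\psi(t)$ times a real number of size $O(\Phi^{-1/2})$ that does not depend on $t$, plus $O(|t|/\Phi)$. Thus
$$\psi'(t)=(-V_Ut+i\kappa t^2)\psi(t)+O(|t|^3/\Phi)$$
for a real $\kappa=O(\Phi^{-1/2})$. Solving with $\psi(0)=1$ gives $\psi(t)=\exp(-V_Ut^2/2+i\kappa t^3/3)+O(t^4/\Phi)$. So, uniformly in $U$,
$$\psi(t)=e^{-V_Ut^2/2}\big(1+O(|t|^3\Phi^{-1/2})\big)+O(t^4/\Phi).$$

Now multiply by $e^{it\Delta/\sigma_1}$ and average over $U$, using
$$e^{-V_Ut^2/2}=e^{-t^2/2}\big(1-\tfrac12(V_U-1)t^2\big)+O\big((V_U-1)^2t^4e^{-\min(1,V_U)t^2/2}\big).$$
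Since $\mathbb EV_U=1$, Cauchy–Schwarz and Lemma 6 give
$$\big|\mathbb E[(V_U-1)e^{it\Delta/\sigma_1}]\big|=\big|\mathbb E[(V_U-1)(e^{it\Delta/\sigma_1}-1)]\big|\le Cn^{-1/2}\min(1,|t|\sigma_2/\sigma_1).$$
The remaining errors are covered by $\operatorname{Var}V_U=O(1/n)=O(\Phi^{-1/2})$ and $\mathbb P(V_U<1/2)=O(1/\Phi)$. ∎

**Comparing $X$ with $Y$.** Let $t_0=\Phi^{1/10}$. Lemma 11 gives
$$\int_{-t_0}^{t_0}(1+|t|^{-1})\,|\chi(t)-\chi_0(t)|\,dt=O(\eta).$$
The frequency $t$ corresponds to $\theta=t/(2\pi\sigma_1)$, and so to $s\asymp t\sqrt\Phi$. By Proposition 10, $|\chi(t)|$ is uniformly negligible for $t_0\le|t|\le c\sqrt\Phi$.

Also $|\chi_0(t)|\le e^{-t^2/2}$, and $Y$ has a density $p_Y\le1$. Esseen's smoothing inequality with cutoff $c\sqrt\Phi$ yields
$$\sup_y\big|\mathbb P((X-\mu)/\sigma_1\le y)-\mathbb P(Y\le y)\big|=O(\eta).\tag{20}$$

Under the hypotheses of Theorem 2, $|\chi(t)|$ is negligible on the whole range $t_0\le|t|\le\pi\sigma_1$, and $\sigma_1=L^{O(1)}$. Fourier inversion on $\mathbb Z$ and on $\mathbb R$ gives
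$$\sup_j\big|\sigma_1\mathbb P(X=j)-p_Y((j-\mu)/\sigma_1)\big|=O(\eta).\tag{21}$$

It remains to compare $Y$ with a centred normal variable $Y_0$ of variance $\sigma^2/\sigma_1^2$. Put $u=\sqrt\Phi/n\le\sqrt\rho$.

**Constant $W$.** Here $\Delta=0$, $\sigma=\sigma_1$ and $\eta=\Phi^{-1/2}$, so (21) is the assertion of Theorem 2.

**$H$-regular $W$.** By Lemma 6, $\|\Delta/\sigma_1\|_4=O(u)$, and so $\sigma\asymp\sigma_1$. By Taylor's formula, the characteristic functions of $Y$ and $Y_0$ differ by $O(u^3|t|^3e^{-t^2/2})$. Their distribution functions and densities therefore differ uniformly by $O(u^3)$.

Since $n^{-1/2}u=(\Phi^{-1/2}u^3)^{1/2}$, we have $\eta=O(\Phi^{-1/2}+u^3)$. Now (20) and (21) give both theorems in this case.

**$W$ not $H$-regular.** By Lemma 6, the distribution function of $\Delta/\sigma_1$ is uniformly within $O(n^{-1/2})$ of the centred normal one with the same variance. Convolve the difference with the standard normal density, and with its derivative. This shows that the distribution functions and the densities of $Y$ and $Y_0$ differ by $O(n^{-1/2})$.

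Theorem 1 now follows from (20). Multiplying (21) by $\sigma/\sigma_1=O(1+\sqrt{\Phi/n})$ gives
$$\mathrm{err}=O\big((\Phi^{-1/2}+n^{-1/2})(1+\sqrt{\Phi/n})\big)=O(\Phi^{-1/2}+u),$$
where we used $n^{-1/2}=(\Phi^{-1/2}u)^{1/2}$. This proves Theorem 2. ∎

## 6. Failure of the local theorem

In this section $W\equiv1$ and $\rho=p$. The obstruction is that $X$ may be determined too precisely by the count of a smaller graph.

**Proposition 12.** Let $F\subsetneq H$ have an edge. Suppose that $\Psi_J\gg\Psi_F^2$ for every $J\subseteq H$ that has an edge outside $F$. Then $\sigma\max_j\mathbb P(X=j)\to\infty$.

*Proof.* For an injection $\phi:V(H)\to[n]$, let $I_\phi$ and $I_\phi'$ indicate that the images of $E(F)$ and of $E(H)\setminus E(F)$, respectively, are present. Then
$$X=|\operatorname{Aut}H|^{-1}\sum_\phi I_\phi I_\phi' .$$
Replacing each $I'_\phi$ by its mean turns this expression into $\gamma Z$. Here $Z$ is the number of embeddings of $F$, and $\gamma\asymp\Psi_H/\Psi_F$ is deterministic.

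In the expansion of $\mathbb E(X-\gamma Z)^2$, the term indexed by $(\phi,\phi')$ vanishes unless $\phi$ maps an edge outside $F$ to an edge of $\phi'(H)$. Any other term is $O(p^l)$, where $l$ is the number of edges in the union of the two images. By (1),
$$\mathbb E(X-\gamma Z)^2=O\Big(\sum_{J:\,E(J)\not\subseteq E(F)}\Psi_H^2/\Psi_J\Big)=o(\gamma^2).$$
So, with probability $1-o(1)$, $X$ lies within $o(\gamma)$ of an integer multiple of $\gamma$.

Taking $J=H$ in the hypothesis shows that $\gamma\to\infty$. Also $\sigma/\gamma\asymp\Psi_F/\sqrt\Phi\to\infty$. Hence only $o(\sigma)$ integers in $[\mu-2\sigma,\mu+2\sigma]$ are that close to a multiple of $\gamma$. By Chebyshev's inequality, they carry probability at least $3/4-o(1)$. ∎

*Proof of Theorem 4.* We have $H_1\subseteq H_2$. All degrees in $H_2$ equal 3, except for one vertex of degree 4 in the $K_4$.

Suppose that a proper non-null $J\subset H_2$ has $2e_J\ge3v_J$. Summing degrees shows that $J$ is induced, contains the vertex of degree 4, and has exactly one edge leaving it. The joining edge is the only bridge of $H_2$, so $J=K_4$. Therefore
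$$2e_J\le3v_J-1\qquad\text{for all non-null }J\ne K_4,H_2.\tag{22}$$
In particular, $m(H_1)=3/2$, and $H_2$ is strictly balanced with $m(H_2)=20/13$.

Let $n^{-2/3}\le p\le n^{-1/2}$. We claim that every $J\ne K_4,H_2$ with an edge has $\Psi_J\ge n^5p^7$. For $v_J\ge5$, (22) gives $\Psi_J\ge n^5p^7(np^{3/2})^{v_J-5}$. For $v_J\le4$, we have $\Psi_J\ge\min(n^2p,n^3p^3,n^4p^5)\ge n^5p^7$.

*Failure.* We have $\Psi_{K_4}^2=n^8p^{12}$. This is $\ll n^5p^7$ when $p\ll n^{-3/5}$. It is $\ll\Psi_{H_2}=n^{13}p^{20}$ when $p\gg n^{-5/8}$. Proposition 12 with $F=K_4$ gives both failure statements.

*The upper range.* Let $p\ge n^{-3/5+\varepsilon}$. By (22), for both graphs,
$$\Phi\ge\min(n^2p,\ n^3p^3,\ n^4p^6,\ n^{13}p^{20})\ge n^c\cdot np\ge(np)^{1+c}.$$
So Corollary 3(3) and Theorem 2 apply.

*The lower range for $H_2$.* Let $n^{-13/20}\ll p\le n^{-5/8-\varepsilon}$. Then $\Phi=\min(\Psi_{H_2},\Psi_{K_4})$ and $D\le\Psi_{H_2}/\Phi$. If $\Phi=\Psi_{H_2}$, then $D=1$. Otherwise $D\le\Phi\,n^5p^8\le\Phi\, n^{-8\varepsilon}\le\Phi^{1-4\varepsilon}$. In both cases Theorem 2 applies. ∎
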